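# Exact Bounds on the Dynamic Exponent for the Three-Dimensional Superfluid–Bose-Glass Phase Transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** The charge gap of disordered hard-core bosons on a block of $L^d$ sites is bounded from above, with no assumption about the compressibility or the scaling of the free energy. For Gaussian disorder the gap is $O(L^{-d})$ at most fillings along any smooth critical line. If the disorder has a Lorentzian component, however weak, the gap is $O(L^{-d}\ln L)$ with high probability at every fixed filling and coupling, with no assumption about the phase diagram. The dynamic exponent defined by the gap thus obeys $z\ge d$. In three dimensions the real-space renormalization-group values 2.5 and 1.3 are replaced by $z\ge3$. The level that closes the gap has single-particle weight at least 1.

---

Interacting bosons in a random potential undergo a zero-temperature transition from a superfluid (SF) to a Bose glass (BG) [1,2]. Three-dimensional (3D) realizations include helium in porous media and doped quantum magnets [3]. On approach to the transition the correlation length diverges with exponent $\nu$, and the characteristic energy at length $L$ vanishes as $L^{-z}$.

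For $\nu$ there is the rigorous finite-size bound $\nu\ge2/d$ [4]. To our knowledge no counterpart has been proved for $z$. Fisher *et al.* [2] obtained $z=d$ by taking the compressibility $\kappa$ to be finite, nonzero, and governed by the singular part of the free energy. Weichman and Mukhopadhyay [5] argued that the regular part dominates $\kappa$, which leaves $z$ undetermined. Pollet *et al.* [6] gave a rare-region argument for $\kappa>0$ on the critical line, but no bound on the gap of a finite block.

The first 3D estimates came from the real-space renormalization group (RSRG) of Zhang and Ma [7], applied by Zhang and Wang [8] to $2\times2\times2$ blocks. They found $\nu\approx1$, with $z=2.5$ for compressible and $z=1.3$ for incompressible states, and they left the behavior of larger blocks open. Later Monte Carlo data are consistent with $z=3$ [9,10] and give $\nu=0.88(5)$ [10]. In two dimensions (2D) an estimate as low as $z=1.80(5)$ has been reported [11]. A recent nonperturbative field theory finds no consistent 3D fixed point [12]. Here we bound the charge gap exactly, for arbitrarily large blocks.

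The model is

$$
H=-tK+\sum_jW_jn_j,\qquad K=\sum_{\langle i,j\rangle}(b_i^\dagger b_j+b_j^\dagger b_i),\qquad t>0, \tag{1}
$$

where $n_j=b_j^\dagger b_j\in\{0,1\}$. The block is a cube of $n=L^d$ sites with open or periodic boundaries. By the Perron–Frobenius theorem, the lowest $N$-particle state $\psi_N$ is unique and has positive components. Its energy $E_N$ is analytic in the $W_j$, and it is concave because it is a minimum of linear functions. Also $\partial E_N/\partial W_j=\langle n_j\rangle$. Define

$$
\mu_N=E_N-E_{N-1},\qquad g_N=\mu_{N+1}-\mu_N,\qquad Z_N=\sum_j\langle\psi_{N+1}|b_j^\dagger|\psi_N\rangle^2 .
$$

Here $g_N$ is the charge gap and $Z_N$ is the single-particle weight. Throughout, $z$ means the exponent of the typical gap at criticality: $\ln g_N/\ln L\to-z$ in probability.

We prove three statements. Overbars denote disorder averages, and $C$ denotes constants independent of $L$, $N$ and $s$.

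**(A)** *For every potential, $g_N\ge0$ and $Z_N\ge1$.*

**(B)** *Let $W_j=\sigma v_j$, with $\overline{|v_j|}$ uniformly bounded. Let $\sigma(\rho)$ be a Lipschitz function on an interval $I=[\rho_1,\rho_2]\subset(0,1)$ whose derivative has bounded variation. Let $J$ be a closed interval of positive length in the interior of $I$. Draw $N$ uniformly from the integers with $N/n\in J$, and set $\sigma=\sigma(N/n)$. Then, for large $L$ and all $s>0$,*

$$
\mathrm{Prob}\,(g_N>sL^{-d})\le C/s. \tag{2}
$$

**(C)** *Let the $W_j$ be independent, with a common density $p(W)\ge c/(1+W^2)$ for some $c>0$. Fix $t$ and $0<\delta<1/8$. Then, for large $L$, all $s>0$, and every $N$ with $4\delta\le N/n\le1-4\delta$,*

$$
\mathrm{Prob}\,(g_N>sL^{-d}\ln L)\le C/s+C/\ln L. \tag{3}
$$

In (B) one may take $\sigma(\rho)$ to be the critical disorder strength of the Gaussian model. Statement (C) applies at any critical point in the stated range of fillings, including half filling.

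Convexity in $N$ has been proved for the related problem of token graphs by Jiang [13]. We do not claim $g_N\ge0$ as new, but include a proof for arbitrary potentials. Our two-copy construction is an algebraic version of the double-loop representation of Heeney *et al.* [14], and it uses valence-bond positivity as in Ref. [15]. Statement (C) is a many-body analogue of Wegner's lower bound on the density of states [16].

The derivation has four steps.

*i) Take two copies of the block.* Let $\mathcal H=H\otimes1+1\otimes H$. A site is empty in both copies ($0$), occupied in both ($2$), occupied in the first only ($\uparrow$), or occupied in the second only ($\downarrow$).

Call a vector a *diagram* if it is a tensor product in which every site is of one of three kinds:

- it is in the state $0$ or $2$;
- it is *free*, in the state $\uparrow+\downarrow$;
- it is *paired* with one other site, at any distance, in the state $\uparrow\downarrow+\downarrow\uparrow$.

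The potential multiplies a diagram by a number. The hopping operator of a bond, summed over the two copies, acts as follows:

- it annihilates $00$, $22$, $\uparrow\uparrow$ and $\downarrow\downarrow$;
- it exchanges an arrow with a neighboring $0$ or $2$, preserving the arrow;
- it sends each of $02$ and $20$ to $\uparrow\downarrow+\downarrow\uparrow$;
- it sends each of $\uparrow\downarrow$ and $\downarrow\uparrow$ to $02+20$.

The second and third actions turn a diagram into a diagram. Consider a bond whose two sites both carry arrows. Those sites become $02+20$, and the rest of the diagram changes in one of three ways. If the sites were both free, or paired with each other, a factor 2 results. If they had distinct partners, the partners become paired. If one was free and the other paired, the partner becomes free.

For a large constant $a$, the operator $a-\mathcal H$ therefore maps each diagram to a nonnegative combination of diagrams. So does $e^{-\tau\mathcal H}$ for $\tau\ge0$, by its power series in $a-\mathcal H$. The number of free sites keeps its parity and never increases.

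*ii) Prove (A).* For a set $S$ of occupied sites, let $u(S)$ be the sum of the components of $e^{-\tau H}|S\rangle$. Since $\psi_{|S|}$ is positive, $-\tau^{-1}\ln u(S)\to E_{|S|}$ as $\tau\to\infty$.

Start from the diagram with a set $S$ of $N-1$ doubly occupied sites, two free sites $i,j$, and all other sites empty. For a two-copy vector, let $\Sigma_Q$ be the sum of those components in which the first copy has $Q$ more particles than the second.

A diagram with $r$ pairs and two free sites has $\Sigma_0=2^{r+1}$ and $\Sigma_2=2^r$. A diagram with no free site has $\Sigma_0\ge0$ and $\Sigma_2=0$. Hence $\Sigma_0\ge2\Sigma_2$ for the evolved vector, which reads

$$
u(S\cup i)\,u(S\cup j)\ge u(S)\,u(S\cup\{i,j\}).
$$

Letting $\tau\to\infty$ gives $g_N\ge0$.

Next start from $N$ doubly occupied sites and one free site. After normalization the evolved vector tends to a positive multiple of $\psi_{N+1}\otimes\psi_N+\psi_N\otimes\psi_{N+1}$. A finitely generated cone is closed, so this vector equals $\sum_\Gamma c_\Gamma\Gamma$, where $c_\Gamma\ge0$ and each diagram $\Gamma$ has exactly one free site. Write $\Gamma^\uparrow$ and $\Gamma^\downarrow$ for $\Gamma$ with that site fixed to the indicated arrow. Separating particle numbers gives

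$$
\psi_{N+1}\otimes\psi_N=\sum_\Gamma c_\Gamma\Gamma^\uparrow,\qquad
\psi_N\otimes\psi_{N+1}=\sum_\Gamma c_\Gamma\Gamma^\downarrow .
$$

Apply $T=\sum_jb_j^\dagger\otimes b_j$ to $\Gamma^\downarrow$. The term at the free site produces $\Gamma^\uparrow$, and all other terms have nonnegative components. Thus, component by component,

$$
T(\psi_N\otimes\psi_{N+1})\ge\psi_{N+1}\otimes\psi_N .
$$

The scalar product with the positive vector $\psi_{N+1}\otimes\psi_N$ gives $Z_N\ge1$.

*iii) Sum the gaps along the line, proving (B).* The idea is to use each ground state on the line as a trial state at the neighboring disorder strengths.

Write $H(\sigma)=-tK+\sigma V$ with $V=\sum_jv_j(n_j-\frac12)$. The added constant does not affect $g_N$. We have $\|K\|\le dn$ and $\|V\|=\frac12\sum_j|v_j|$.

Choose a smooth $w\ge0$, supported in $I$, with $w\ge1$ on $J$. Extend $\sigma(\rho)$ by constants outside $I$, and put $w_N=w(N/n)$ and $\sigma_N=\sigma(N/n)$. For an integer $1\le k\le n\min(\rho_1,1-\rho_2)$, define

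$$
S_k=\sum_Nw_N\,[E_{N+k}(\sigma_N)+E_{N-k}(\sigma_N)-2E_N(\sigma_N)].
$$

Collecting terms with equal particle number gives

$$
S_k=\sum_N[w_{N-k}E_N(\sigma_{N-k})+w_{N+k}E_N(\sigma_{N+k})-2w_NE_N(\sigma_N)].
$$

Now evaluate all three Hamiltonians in the state $\psi_N(\sigma_N)$. This leaves the last term unchanged and can only increase the first two. With $\Delta_k^2f_N=f_{N+k}+f_{N-k}-2f_N$, we obtain

$$
S_k\le t\|K\|\sum_N|\Delta_k^2w_N|+\|V\|\sum_N|\Delta_k^2(w\sigma)_N|. \tag{4}
$$

For a Lipschitz function $f$ whose derivative has finite total variation $\mathrm{TV}(f')$,

$$
\Delta_k^2f_N=\int\big(k/n-|y-N/n|\big)_+\,df'(y).
$$

The kernel sums over all integers $N$ to $k^2/n$, for every $y$. Hence $\sum_N|\Delta_k^2f_N|\le k^2\,\mathrm{TV}(f')/n$, and Eq. (4) becomes

$$
S_k\le k^2\Big[d\,t\,\mathrm{TV}(w')+\frac{\mathrm{TV}((w\sigma)')}{2n}\sum_j|v_j|\Big]. \tag{5}
$$

This holds for each sample separately.

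Take $k=1$ and average over the disorder. Since $g_N\ge0$,

$$
\sum_{N/n\in J}\overline{g_N(\sigma_N)}\le C.
$$

The number of terms is of order $n$, so Markov's inequality gives Eq. (2).

*iv) Use the tails of the disorder, proving (C).* The idea is that $W_j=+\infty$ and $W_j=-\infty$ both remove site $j$, but leave particle numbers on the rest of the block that differ by one. A mixed second derivative of the energy, integrated over two potentials, is then a charge gap, and concavity bounds it.

We first control the occupation of sites with large potential. Put $\gamma=2dt$ and $B_j=\sum_{i\sim j}b_i$, so that $[H,b_j]=-W_jb_j+t(1-2n_j)B_j$. In the state $\psi_{N'}$,

$$
0\le\langle b_j^\dagger(H-E_{N'-1})b_j\rangle=(\mu_{N'}-W_j)\langle n_j\rangle+t\langle b_j^\dagger B_j\rangle .
$$

The last term is at most $\gamma\langle n_j\rangle^{1/2}$. This inequality and its particle-hole image give

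$$
(W_j-\mu_{N'})\langle n_j\rangle^{1/2}\le\gamma,\qquad
(\mu_{N'+1}-W_j)\langle1-n_j\rangle^{1/2}\le\gamma. \tag{6}
$$

Fix a set $A$ of $m=\lfloor\delta n\rfloor$ sites, and choose $R_0$ with $\mathrm{Prob}(|W|>R_0)\le\delta/2$. Except with probability $O(1/n)$, at most $\delta n$ sites outside $A$ have $|W_j|>R_0$. Fix the potentials outside $A$ in this event. For the rest of this step, averages are over $A$ only.

At least $(1-2\delta)n$ sites outside $A$ have $|W_j|\le R_0$. For $N'=N$ or $N+1$, these sites contain at least $\delta n$ particles and at least $\delta n$ holes. One of them therefore has $\langle n_j\rangle\ge\delta$, and one has $\langle1-n_j\rangle\ge\delta$. Equation (6) and $g_{N'}\ge0$ imply

$$
-R\le\mu_{N'}\le\mu_{N'+1}\le R,\qquad R=R_0+\gamma/\sqrt\delta,
$$

whatever the potentials in $A$.

Let $\tilde n_j=n_j$ when $W_j>0$, and $\tilde n_j=1-n_j$ when $W_j<0$. Using Eq. (6) again, in both sectors,

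$$
\langle\tilde n_j\rangle\le\frac{\gamma^2}{(|W_j|-R)^2}\qquad\text{for }|W_j|>R. \tag{7}
$$

Now take $M>2R$ and distinct sites $i,j\in A$. Let $E'_l$ be the lowest $l$-particle energy of the block with these two sites removed. Suppose $|W_i|,|W_j|\ge M$, and that $r$ of these two potentials are negative, with sum $W_-$.

As $|W_i|$ and $|W_j|$ increase to infinity, $E_{N'}-W_-$ increases to $E'_{N'-r}$. Its derivatives with respect to $|W_i|$ and $|W_j|$ are $\langle\tilde n_i\rangle$ and $\langle\tilde n_j\rangle$. Integrating Eq. (7) gives

$$
0\le E'_{N'-r}-(E_{N'}-W_-)\le\epsilon,\qquad \epsilon=\frac{2\gamma^2}{M-R}. \tag{8}
$$

Write $F=E_{N+1}$ and $\partial_j=\partial/\partial W_j$. Displaying only the arguments $W_i,W_j$, define

$$
\begin{aligned}
X_{ij}&=\int_{-M}^M\!\int_{-M}^M\partial_i\partial_jF\,dW_i\,dW_j\\
&=F(M,M)+F(-M,-M)-F(M,-M)-F(-M,M).
\end{aligned}
$$

The terms $W_-$ cancel in this combination. Equation (8) therefore yields $X_{ij}\ge g'_N-2\epsilon$, where $g'_N=E'_{N+1}+E'_{N-1}-2E'_N$.

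When $W_i,W_j>M$, the variational principle gives $E_{N\pm1}\le E'_{N\pm1}$, while Eq. (8) gives $E_N\ge E'_N-\epsilon$. Consequently the gap of the original block satisfies

$$
g_N\le X_{ij}+4\epsilon\qquad\text{whenever }W_i,W_j>M. \tag{9}
$$

Note that $X_{ij}$ does not depend on $W_i$ or $W_j$.

It remains to bound $X_{ij}$. Set $f_j=1/p(W_j)$ for $|W_j|\le M$, and $f_j=0$ otherwise. Concavity gives

$$
\sum_{i,j\in A}f_if_j\,\partial_i\partial_jF\le0.
$$

On averaging, the factors $f_if_j$ cancel the densities in the off-diagonal terms, which become $\overline{X_{ij}}$. Thus

$$
\sum_{i\ne j}\overline{X_{ij}}\le\sum_{j\in A}\overline{\int_{-M}^M\frac{-\partial_j\langle n_j\rangle}{p(W_j)}\,dW_j}. \tag{10}
$$

As $W_j$ increases, $\langle n_j\rangle$ decreases from 1 to 0, so $-\partial_j\langle n_j\rangle\,dW_j$ is a probability measure. By Eq. (7), its mass in $|W_j|>y$ is at most $8\gamma^2/y^2$ for $y\ge2R$. Since $1/p\le(1+W^2)/c$, each integral in Eq. (10) is at most

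$$
D=c^{-1}\big[1+4R^2+16\gamma^2\ln(M/2R)\big]. \tag{11}
$$

This also justifies the averaging, because the off-diagonal entries of a semidefinite matrix are controlled by its diagonal.

Finally, let $Y$ be the number of sites in $A$ with $W_j>M$, and put $\lambda=\overline Y$. Multiply Eq. (9) by the indicator of $W_i,W_j>M$, average, and sum over ordered pairs. Equations (10) and (11) give

$$
\overline{Y(Y-1)\,g_N}\le\lambda^2\,(D/m+4\epsilon). \tag{12}
$$

Choose $M=n/\ln n$. Then $D/m+4\epsilon\le C\ln n/n$, and $\lambda\ge mc/2M$ grows at least as a constant times $\ln n$.

Since $Y$ is binomial, Chebyshev's inequality gives $\mathrm{Prob}(Y<\lambda/2)\le4/\lambda$. On the complementary event, $Y(Y-1)\ge\lambda^2/8$ for large $n$. Markov's inequality applied to Eq. (12) now proves Eq. (3).

The consequences for the exponents are collected in the table. Let $z'<d$ and take $s=L^{d-z'}$ in Eq. (2). The probability that $g_N>L^{-z'}$, averaged over $J$, tends to zero. A gap exponent below $d$ is therefore impossible on any set of fillings of positive measure along a smooth critical line. By Eq. (3), it is impossible at any filling $0<\rho<1$ once the disorder has a Lorentzian component. In both cases

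$$
z\ge d. \tag{13}
$$

Neither 2.5 nor 1.3 can be the asymptotic gap exponent in 3D, and the same is true of 1.8 in 2D. Equation (5) also bounds the line average of $n\Delta_k^2E_N/k^2$, which is the inverse compressibility at density resolution $k/n$. A nonvanishing $\kappa$ is thus an outcome of the argument. There is no conflict with $z=1.67(6)$ at the 3D Mott-glass transition [17], where the filling is pinned.

Two observations of Ref. [8] can now be understood. First, the two lowest sector ground states were found there to have adjacent particle numbers. This follows from $g_N\ge0$ for every block size.

Second, the incompressible procedure uses $E_{q+1}-E_q$, at fixed $q$, as the block field. This quantity is the spatial mean of the $W_j$ plus a function of their deviations from that mean. For independent Gaussian potentials of variance $\sigma^2$ the two parts are independent, so the block field has width at least $\sigma L^{-d/2}$. An exponent read from the rescaling of this width can never exceed $d/2$. The reported values, 1.3 in 3D and 0.9 in 2D, lie just below that ceiling. They describe sample-to-sample fluctuations of the chemical potential, whereas the gap at the same fixed particle number obeys Eq. (13).

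Statement (A) shows that the small gap is visible in the order-parameter correlations. For $\mu_N<\mu<\mu_{N+1}$, let

$$
G_{ij}(\tau)=\langle\psi_N|b_i\,e^{-\tau(H-E_N-\mu)}\,b_j^\dagger|\psi_N\rangle ,
$$

and let $\chi_{\max}$ be the largest eigenvalue of $\int_0^\infty G\,d\tau$. Keeping only $\psi_{N+1}$ in the spectral sum and using $Z_N\ge1$ gives

$$
\frac1n\sum_jG_{jj}(\tau)\ge\frac{e^{-\tau g_N}}{n},\qquad \chi_{\max}\ge\frac1{g_N}. \tag{14}
$$

These inequalities are exact. If one further assumes the scaling form $\chi_{\max}\sim L^{2-\eta}$, they give $\eta\le2-z\le2-d$. This recovers the bound $\eta\le2-d$ argued in Ref. [2]. The hyperscaling relation $2\beta/\nu=d+z-2+\eta$ then bounds the order-parameter exponent by $\beta\le d\nu/2$. With $\nu=0.88(5)$ this is $\beta\le1.32(8)$, at the lower end of the estimate $1.5(2)$ of Ref. [10].

Some limits of the result should be stated. We have not proved the converse inequality $z\le d$. It amounts to excluding a divergent compressibility, which the simulations do not show [9]. If that is granted, the gap exponent in 3D is exactly 3.

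For purely Gaussian disorder, the existence and smoothness of the critical line are assumed. Half filling is then covered only if $z$ is the same along the line.

Our bounds are also taken at fixed particle number, and they do not decide whether the lowest level is extended or localized. A theory with a single low-energy scale at criticality must have $z\ge d$. The scenario of Ref. [5] survives only if additional charged levels lie parametrically below its critical energy $L^{-z}$. We obtain no new bound on $\nu$.

To summarize, the charge gap of disordered hard-core bosons closes at least as fast as the inverse volume at most fillings on any smooth SF–BG boundary. With a Lorentzian component in the disorder this holds, up to a logarithm, at every fixed filling and coupling. In 3D the gap exponent therefore satisfies $z\ge3$, and the corresponding level has single-particle weight at least 1.

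| Quantity ($d=3$) | RSRG [8] | Monte Carlo | Present work |
|---|---|---|---|
| $z$ | 2.5 (compressible) | consistent with 3 [9,10] | $\ge3$ for the charge gap |
| exponent of the fixed-$q$ block field | 1.2–1.3 | – | $\le3/2$ for every block size |
| $Z_N$ | – | – | $\ge1$ |
| $\eta$ | – | $\approx-1$ [9] | $\le-1$ † |
| $\beta$ | – | 1.5(2) [10] | $\le3\nu/2$ † |

† Assumes the scaling forms stated after Eq. (14).
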